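\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}[1]{\mathbf{I}_{#1,\mathrm{c}}}
\newcommand{\LC}[1]{\mathbf{L}_{#1,\mathrm{c}}}
\newcommand{\A}[1]{\mathbf{A}_{#1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\qq}[1]{\llbracket #1\rrbracket}
\newcommand{\rr}{\mathbin{\vrule height 1.6ex depth 0pt width 0.1ex
  \vrule height 0.1ex depth 0pt width 1ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lipschitz Chain Approximation\\ without the Deformation Theorem}
\author{Claude}
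\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, by a short induction with slices and affine homotopies, Goldhirsch's theorem that Lipschitz chains are dense for the normal mass among the integral currents of a locally compact metric space with a local Lipschitz extension property.
\end{abstract}

\tableofcontents

\section{Introduction}

Federer and Fleming deduced from their deformation theorem that Lipschitz chains are dense among the integral currents of $\R^N$ for the \textit{normal mass} $\N(T)=\M(T)+\M(\partial T)$, see Theorem 5.8 in \cite{FF}. Goldhirsch \cite{Gol} extended this to locally compact metric spaces satisfying the local form of the following condition. Throughout, $K_\e$ is the open $\e$-neighborhood of a set $K$, $\I{n}(X)$ is the group of compactly supported integral $n$-currents in $X$, and $\LC{n}(X)$ is the subgroup of Lipschitz chains.

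\begin{definition}
We say that a metric space $X$ has \textit{property $L$} if each $1$-Lipschitz map from a compact subset $K$ of any metric space $Y$ into $X$ extends to a Lipschitz map $K_s\to X$, for some $s>0$ depending on the map. If each point of $X$ has a neighborhood with this property, then $X$ has \textit{local property $L$}.
\end{definition}

The proof in \cite{Gol} projects currents to a finite dimensional space, following De Pauw \cite{DP}, identifies them with classical currents, and applies the deformation theorem through Lemma 5.7 in \cite{FF}. This settles the case where the boundary is a Lipschitz chain. The general case also needs small fillings with controlled support, which come from the isoperimetric inequality and the solution of the Plateau problem. Under different hypotheses, $\N$-approximation was later obtained by Basso, Wenger and Young for Lipschitz connected spaces of finite Nagata dimension (Corollary 1.5 in \cite{BWY}) and by Stadler for CAT(0) spaces \cite{Sta}. Both works use a simplicial deformation theorem, and the second also uses minimizing fillings.

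Here we prove Goldhirsch's theorem with no deformation theorem, isoperimetric inequality, minimizing filling, or comparison with classical currents. The Euclidean case is reproved along the way. Beyond the formal properties of currents we use three standard tools, stated in Section \ref{sec-prelim}: the parametric representation, the slicing inequality, and the homotopy formula.

We work in \textit{boxes}, that is, products of compact intervals whose lengths tend to zero, with the supremum metric. Local property $L$ implies that the identity of $X$ factors locally through a box (Lemma \ref{lem-factor}). This reduces the theorem, including its control on supports, to the following special case.

\begin{proposition}\label{prop-box}
For every box $Q$ and every $n\geq 0$, the group $\LC{n}(Q)$ is $\N$-dense in $\I{n}(Q)$.
\end{proposition}

As in \cite{FF} and \cite{Gol}, we first approximate in mass and are left with an error $S$ of small mass, whose boundary has to be filled again cheaply. The simplification is that the new filling need not be a Lipschitz chain. It is enough that it lies in the $\N$-\textit{closure} of the Lipschitz chains, and induction supplies many currents in this closure. We cut $S$ into thin slabs and flatten each piece onto a face of its slab. The flattened piece lies in the closure by induction on the dimension of the box. The current swept out by the boundary of the piece lies in the closure by induction on $n$. Together they fill $\partial S$ with mass at most $(2n+1)\M(S)$, up to an arbitrarily small term. A box of infinite dimension is flattened onto a finite dimensional face, with no cutting.

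Several of the individual steps are borrowed. The mass approximation, the final decomposition along balls, and the affine homotopy that compensates for a finite dimensional projection all appear in \cite{Gol}. Choosing cuts by averaging over translates is familiar from proofs of the deformation theorem \cite{FF,Whi}, and slicing combined with induction on $n$ is familiar from isoperimetric inequalities \cite{Wen}. The embedding into a box is the compact case of Aharoni's theorem \cite{Aha}. We prove each of these steps in the form needed. Our contribution is the double induction inside the $\N$-closure, which gives the full statement of Theorem 1.4 in \cite{Gol}.

\begin{theorem}[$\N$-Approximation]\label{thm-main}
Suppose that $X$ is a locally compact metric space with local property $L$. Given $n\geq 1$, $T\in\I{n}(X)$ and $\e>0$, there exists $P\in\LC{n}(X)$ such that $\N(T-P)<\e$ and $\spt(P)\subset\spt(T)_\e$.
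\end{theorem}

For $n=1$ and $\e\leq 1$ it follows that $\partial P=\partial T$, because a non-zero integral $0$-current has mass at least $1$.

\section{Preliminaries}\label{sec-prelim}

The closed ball with center $x$ and radius $r$ is written $B_x(r)$. We use the metric currents of Ambrosio and Kirchheim \cite{AK} and Lang \cite{Lan}. All our currents have finite mass and compact support, and for these the two theories agree.

\subsection{Integral Currents and Lipschitz Chains}

Let $X,Y$ be locally compact metric spaces. A current in $X$ with support in a closed set $K$ is identified with a current in $K$, of the same mass. An $L$-Lipschitz map $F\colon X\to Y$ induces homomorphisms $F_\#\colon\I{n}(X)\to\I{n}(Y)$, which are compatible with composition and with $\partial$, and satisfy
\[
\M(F_\#T)\leq L^n\M(T),\qquad \spt(F_\#T)\subset F(\spt(T)).
\]
In particular $F_\#$ is $\N$-continuous. In degree $0$ we set $\N\coloneqq\M$.

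A function $u\in L^1(\R^n)$ defines by integration an $n$-current $\qq{u}$ of mass $\|u\|_{L^1}$, and we write $\qq{D}$ for $\qq{\chi_D}$. The subgroup $\LC{n}(X)\subset\I{n}(X)$ of \textit{Lipschitz chains} is generated by the currents $\varphi_\#\qq{D}$, where $D\subset\R^n$ is a compact convex polyhedron and $\varphi\colon D\to X$ is Lipschitz. Clearly $F_\#\LC{n}(X)\subset\LC{n}(Y)$. Integral $0$-currents are finite integer combinations of points, so $\I{0}(X)=\LC{0}(X)$.

For $n\geq 1$, every $T\in\I{n}(X)$ has a \textit{parametric representation}
\begin{equation}\label{eq-param}
T=\sum_{i=1}^\infty (F_i)_\#\qq{u_i},
\end{equation}
convergent in mass, where $F_i\colon K_i\to X$ is a Lipschitz map on a compact set $K_i\subset\R^n$ and $u_i\in L^1(\R^n,\bbZ)$ vanishes outside $K_i$ (Theorem 4.5 in \cite{AK}).

\subsection{Slices}

Let $n\geq 1$, $T\in\I{n}(X)$, and let $\rho\colon X\to\R$ be $1$-Lipschitz. The restriction $T\rr E$ to a Borel set $E$ has mass $\|T\|(E)$, where $\|T\|$ is the mass measure. For almost every $t\in\R$ the restriction $T\rr\{\rho\leq t\}$ is integral, and the \textit{slices}
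\[
\langle T,\rho,t\rangle\coloneqq\partial\big(T\rr\{\rho\leq t\}\big)-(\partial T)\rr\{\rho\leq t\}
\]
satisfy
\begin{equation}\label{eq-slice}
\int_\R\M\big(\langle T,\rho,t\rangle\big)\,dt\leq\M(T)
\end{equation}
(Theorems 5.6 and 5.7 in \cite{AK}).

\subsection{Homotopies}\label{sec-homotopies}

Let $Q$ be a compact convex subset of a normed space, and let $p\colon Q\to Q$ be a $1$-Lipschitz map with $|p(x)-x|\leq\delta$ for all $x\in Q$. Put $H(t,x)\coloneqq(1-t)x+tp(x)$. For $k\geq 0$, the \textit{homotopy operator} of $p$ is the homomorphism
\[
h\colon\I{k}(Q)\to\I{k+1}(Q),\qquad h(Z)\coloneqq H_\#\big(\qq{0,1}\times Z\big).
\]
It satisfies
\begin{equation}\label{eq-homotopy}
\partial h(Z)=p_\#Z-Z-h(\partial Z),\qquad \M(h(Z))\leq(k+1)\,\delta\,\M(Z),
\end{equation}
where the term $h(\partial Z)$ is absent for $k=0$. The mass bound holds because $H$ is $\delta$-Lipschitz in $t$ and $1$-Lipschitz in $x$. See Theorem 2.9 and the subsequent proof of the cone inequality in \cite{Wen}, or Proposition 3.4 and Lemma 3.5 in \cite{BWY}.

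By \eqref{eq-homotopy} we have $\N(h(Z))\leq(2+(k+1)\delta)\N(Z)$, so $h$ is $\N$-continuous. Moreover $h$ takes Lipschitz chains to Lipschitz chains, since $h(\varphi_\#\qq{D})$ is the push-forward of $\qq{[0,1]\times D}$ under $(t,x)\mapsto H(t,\varphi(x))$.

\subsection{Boxes}

A \textit{box} is a set
\[
Q=\prod_{i\in\bbN}[a_i,b_i]\subset l^\infty(\bbN),
\]
where $(a_i)$ and $(b_i)$ are bounded sequences with $a_i\leq b_i$ and $b_i-a_i\to 0$. It is compact and convex, and its closed balls are again boxes. The \textit{dimension} $\dim Q\in\{0,1,2,\ldots,\infty\}$ is the number of indices $i$ with $a_i<b_i$.

The next lemma is the easy, compact case of Aharoni's embedding theorem \cite{Aha}; for the constant $2$ in general, see \cite{KL}.

\begin{lemma}\label{lem-embed}
For every non-empty compact metric space $K$ of diameter at most $1$ there are a box $Q$ and a map $\iota\colon K\to Q$ with
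\[
d(x,y)\leq|\iota(x)-\iota(y)|\leq 2\,d(x,y)\qquad\text{for all }x,y\in K.
\]
\end{lemma}

\begin{proof}
For each integer $k\geq 0$ choose a finite $2^{-k-3}$-net $N_k\subset K$. As coordinates of $\iota$ take the $2$-Lipschitz functions
\[
u_{k,z}\coloneqq 2\min\{d(z,\cdot),2^{-k}\}\colon K\to[0,2^{1-k}],\qquad k\geq 0,\ z\in N_k.
\]
Since each $N_k$ is finite, the product of the target intervals is a box. If $D\coloneqq d(x,y)>0$, pick $k$ with $2^{-k-1}<D\leq 2^{-k}$ and then $z\in N_k$ with $d(z,x)\leq D/4$. Then $u_{k,z}(x)\leq D/2$ and $u_{k,z}(y)\geq 3D/2$, which gives the lower bound.
\end{proof}

\section{Lipschitz Extensions}

Extensions enter in two places. First, a Lipschitz map from a subset of $\R^n$ into a box extends to $\R^n$ with the same constant: extend the $i$-th coordinate by McShane's formula and truncate it to $[a_i,b_i]$. This gives approximation in mass.

\begin{lemma}[$\M$-Approximation]\label{lem-mass}
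Let $Q$ be a box, $n\geq 1$, $T\in\I{n}(Q)$ and $\eta>0$. Then $\M(T-P)<\eta$ for some $P\in\LC{n}(Q)$.
\end{lemma}

\begin{proof}
Since \eqref{eq-param} converges in mass, it suffices to approximate a single term $F_\#\qq{u}$. Extend $F$ to a Lipschitz map $\R^n\to Q$. The integer valued function $u$ is an $L^1$-limit of finite integer combinations $v$ of characteristic functions of cubes. Each $F_\#\qq{v}$ is a Lipschitz chain, and
$\M(F_\#\qq{u}-F_\#\qq{v})\leq\Lip(F)^n\|u-v\|_{L^1}$.
\end{proof}

Second, local property $L$ lets us return from a box to $X$. This is its only use.

\begin{lemma}\label{lem-factor}
Let $X$ be a locally compact metric space with local property $L$, let $o\in X$ and $\e>0$. Then there are $r>0$, a box $Q$, and Lipschitz maps $\iota\colon B_o(r)\to Q$ and $g\colon Q\to X$ such that $g\circ\iota$ is the identity on $B_o(r)$ and $g(Q)\subset\{o\}_\e$.
\end{lemma}

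\begin{proof}
Let $U$ be a neighborhood of $o$ with property $L$, and let $K\subset U$ be a compact neighborhood of $o$ of diameter at most $1$. Take $\iota\colon K\to Q'$ from Lemma \ref{lem-embed}. The map $\iota^{-1}\colon\iota(K)\to U$ is $1$-Lipschitz, so for some $s,L>0$ it has an $L$-Lipschitz extension $g$ to the open $s$-neighborhood of $\iota(K)$ in $Q'$. Choose $r>0$ with $B_o(r)\subset K$, $2r<s$ and $2Lr<\e$, and let $Q$ be the closed ball in $Q'$ with center $\iota(o)$ and radius $2r$. Then $\iota(B_o(r))\subset Q$, the map $g$ is defined on $Q$, and $g(Q)\subset B_o(2Lr)\subset\{o\}_\e$.
\end{proof}

\section{\texorpdfstring{$\N$}{N}-Approximation}

We first cut a current into pieces, each of which can be moved a short distance into a box of lower dimension.

\begin{lemma}\label{lem-cut}
Let $Q$ be a box with $\dim Q>0$, let $n\geq 1$, $S\in\I{n}(Q)$ and $\delta>0$. Then there are finitely many boxes $Q_j\subset Q$, currents $S_j\in\I{n}(Q_j)$ with $S=\sum_jS_j$, and $1$-Lipschitz maps $p_j\colon Q_j\to Q_j$ such that
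\begin{itemize}
\item[(1)] $p_j(Q_j)$ is a box of dimension less than $\dim Q$, and $|p_j(x)-x|\leq\delta$ for all $x\in Q_j$;
\item[(2)] $\sum_j\M(S_j)=\M(S)$ and $\sum_j\M(\partial S_j)\leq\M(\partial S)+2\M(S)/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Q=\prod_i[a_i,b_i]$. If $\dim Q=\infty$, one piece is enough. Put $Q_1\coloneqq Q$ and $S_1\coloneqq S$, and let $p_1$ replace the coordinate $x_i$ by $a_i$ whenever $b_i-a_i\leq\delta$. This applies to all but finitely many $i$, so $\dim p_1(Q)<\infty$.

If $\dim Q<\infty$, fix $i$ with $a_i<b_i$ and let $\rho\colon Q\to\R$ be the $i$-th coordinate. By \eqref{eq-slice},
\[
\int_0^\delta\sum_{j\in\bbZ}\M\big(\langle S,\rho,t+j\delta\rangle\big)\,dt\leq\M(S).
\]
Hence we can choose $t$ such that, with $t_j\coloneqq t+j\delta$, all the currents $S\rr\{\rho\leq t_j\}$ are integral and $\sum_j\M(\langle S,\rho,t_j\rangle)\leq\M(S)/\delta$. For the finitely many $j$ for which $E_j\coloneqq\{t_j<\rho\leq t_{j+1}\}$ is non-empty, put
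\[
Q_j\coloneqq\{t_j\leq\rho\leq t_{j+1}\},\qquad S_j\coloneqq S\rr E_j\in\I{n}(Q_j),
\]
and let $p_j$ replace $x_i$ by $\max\{a_i,t_j\}$. Then (1) holds. The sets $E_j$ partition $Q$, and
\[
\partial S_j=(\partial S)\rr E_j+\langle S,\rho,t_{j+1}\rangle-\langle S,\rho,t_j\rangle.
\]
Summing over $j$ gives $S=\sum_jS_j$ and (2).
\end{proof}

For a box $Q$, let $\A{n}(Q)$ denote the $\N$-closure of $\LC{n}(Q)$ in $\I{n}(Q)$. It is a closed subgroup, and $\A{n}(Q')\subset\A{n}(Q)$ for every box $Q'\subset Q$. A homotopy operator $h$ as in Section \ref{sec-homotopies} is $\N$-continuous and preserves Lipschitz chains, so
\begin{equation}\label{eq-closure}
h\big(\A{n-1}(Q)\big)\subset\A{n}(Q).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-box}]
We show that $\A{n}(Q)=\I{n}(Q)$ by induction on $n$, the case $n=0$ being trivial. Let $n\geq 1$ and assume the claim in degree $n-1$ for all boxes. We use a second induction, on $\dim Q$ in the well-ordered set $\{0,1,2,\ldots,\infty\}$. If $\dim Q=0$, then $Q$ is a point and $\I{n}(Q)=0$. So let $\dim Q>0$, and assume the claim in degree $n$ for all boxes of smaller dimension.

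Let $T\in\I{n}(Q)$ and $\eta>0$. By Lemma \ref{lem-mass} we can write $T=P+S$ with $P\in\LC{n}(Q)$, $S\in\I{n}(Q)$ and $\M(S)<\eta$. Now choose $\delta>0$ with $\delta\,\M(\partial S)<\eta$, and take $Q_j,S_j,p_j$ from Lemma \ref{lem-cut}. Let $h_j$ be the homotopy operator of $p_j$ and define
\[
R_j\coloneqq(p_j)_\#S_j-h_j(\partial S_j),\qquad R\coloneqq\sum_jR_j.
\]
By the induction on $\dim Q$ we have $(p_j)_\#S_j\in\A{n}(p_j(Q_j))$. By the induction on $n$ we have $\partial S_j\in\A{n-1}(Q_j)$, and so $h_j(\partial S_j)\in\A{n}(Q_j)$ by \eqref{eq-closure}. Therefore $P+R\in\A{n}(Q)$.

Applying \eqref{eq-homotopy} to $Z=\partial S_j$ gives
\[
\partial R_j=\partial S_j,\qquad \M(R_j)\leq\M(S_j)+n\delta\,\M(\partial S_j).
\]
Thus $\partial R=\partial S$, and by Lemma \ref{lem-cut}\,(2),
\[
\M(R)\leq(2n+1)\M(S)+n\delta\,\M(\partial S)<(3n+1)\eta.
\]
The difference $T-(P+R)=S-R$ has no boundary, so
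\[
\N\big(T-(P+R)\big)=\M(S-R)<(3n+2)\eta.
\]
Since $\eta$ was arbitrary and $\A{n}(Q)$ is closed, $T\in\A{n}(Q)$.
\end{proof}

It remains to transfer the result to $X$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Lemma \ref{lem-factor}, with the given $\e$, at every point of the compact set $\spt(T)$. We obtain points $o_1,\ldots,o_m\in\spt(T)$, with associated $r_i,Q_i,\iota_i,g_i$, such that the balls $B_{o_i}(r_i/2)$ cover $\spt(T)$. Slicing by $d(o_i,\cdot)$, choose successively $s_i\in(r_i/2,r_i)$ such that
\[
T_i\coloneqq(T-T_1-\cdots-T_{i-1})\rr B_{o_i}(s_i)
\]
is integral. Then $T-\sum_iT_i$ is the restriction of $T$ to the complement of $\bigcup_iB_{o_i}(s_i)$, so it is zero. As $\spt(T_i)\subset B_{o_i}(r_i)$, the current $T_i'\coloneqq(\iota_i)_\#T_i\in\I{n}(Q_i)$ is defined and $(g_i)_\#T_i'=T_i$.

By Proposition \ref{prop-box}, applied to $T_i'$, and the $\N$-continuity of $(g_i)_\#$, there is $P_i\in\LC{n}(Q_i)$ with $\N(T_i-(g_i)_\#P_i)<\e/m$. The Lipschitz chain $P\coloneqq\sum_i(g_i)_\#P_i$ satisfies $\N(T-P)<\e$ and
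\[
\spt(P)\subset\bigcup_ig_i(Q_i)\subset\spt(T)_\e.\qedhere
\]
\end{proof}

\end{document}
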